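# A contour-integral proof of the Esnault–Viehweg counterexamples to Bloch–Ogus injectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esnault and Viehweg showed that a non-zero germ of a de Rham class can vanish at the generic point. This happens in degree 2 for hypergeometric, unitary and Gauss–Manin connections, and in degree 4 for smooth projective families, even over a projective base. We prove this with one explicit 2-form, the residue theorem in one variable, and Schur's lemma. The same argument gives a counterexample in degree 3.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic 0. Let $S$ be a smooth connected $k$-variety with generic point $\eta$. For a flat connection $E=(E,\nabla)$ on $S$ and a smooth projective morphism $f:X\to S$, let $\mathcal H^n(E)$ and $\mathcal H^n(f)$ be the Zariski sheaves associated with $U\mapsto H^n_{DR}(U,E)$ and $U\mapsto H^n_{DR}(f^{-1}U)$. For $q\in S$ there are restriction maps

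$$\mathcal H^2(E)_q\longrightarrow H^2_{DR}(\eta,E), \tag{1}$$

$$\mathcal H^n(f)_q\longrightarrow H^n_{DR}(f^{-1}\eta). \tag{2}$$

The targets are the direct limits over non-empty open sets $U$.

**Known results.** Bloch and Ogus [BO] proved that these maps are injective when $E$ is trivial and $f$ is the identity. Panin proved injectivity for the étale analogue of (2), with finite locally constant coefficients; see [PZ, Cor. 1.3].

Esnault and Viehweg [EV] showed that (1), and (2) with $n=4$, need not be injective. Their examples live on the blow-up of a surface at a point, and injectivity fails along the whole exceptional curve. They credit this device and the hypergeometric example to earlier work of Esnault. I know of no later simplification of their proof.

**Statement.** Fix embeddings of $\overline{\mathbb Q}$ into $k$ and into $\mathbb C$. Let $Y\to B$ be a smooth projective family of curves of genus $g\ge1$ over a smooth connected curve. Call it *big* if it is defined over $\overline{\mathbb Q}$ and its monodromy group has finite index in $\mathrm{Sp}_{2g}(\mathbb Z)$. The Legendre family is an example.

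**Theorem 1.** *Let $T$ be a surface with a flat connection $E$ of one of the following kinds.*

* **(H)** *Hypergeometric: $T=\mathbb G_m^2$ and $E=(\mathcal O,\ d+a_1\,dz_1/z_1+a_2\,dz_2/z_2)$, where $1,a_1,a_2\in k$ are linearly independent over $\mathbb Q$.*
* **(U)** *Unitary: $k=\mathbb C$, $T=B_1\times B_2$ is a product of non-isogenous elliptic curves, and $E=L_1\boxtimes L_2$. Here $L_i\in\mathrm{Pic}^0(B_i)$ is non-torsion and carries its unitary connection.*
* **(G)** *Gauss–Manin: $T=B_1\times B_2$ and $E=V_1\boxtimes V_2$. Here $V_i=H^1_{DR}(Y_i/B_i)$ for two big families $Y_i\to B_i$ of different genera $g_1,g_2$.*

*Let $S\to T$ be the blow-up of any closed point $p$, with exceptional curve $F$, and write $E$ also for its pullback to $S$. Then (1) has non-zero kernel at every $q\in F$.*

*In case (G), let $f:X\to S$ be the pullback of the family of surfaces $Y_1\times Y_2\to T$. Then $E$ is a direct summand of $H^2_{DR}(X/S)$, and (2) with $n=4$ has non-zero kernel at every $q\in F$. The families can be chosen so that $S$ is projective.*

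These connections have regular singularities. So over $\mathbb C$ the comparison theorems [G], [D] give the same statements for Betti cohomology.

**What is new.** The blow-up, the examples (H) and (U), and the idea of looking at flat sections along curves come from [EV]. The proof is simpler in three ways.

1. The class is an explicit 2-form, tested by one contour integral (Lemma 2). This replaces cohomology with supports, purity along singular curves, and the computation with Gysin maps on the total space.
2. Taking two *different genera* reduces the Gauss–Manin case to Schur's lemma. This replaces mixed Hodge structures, Deligne's canonical extension, ampleness of the Hodge bundle, and the splitting of that bundle into an ample and a flat part.
3. The passage from (1) to (2) does not need Deligne's decomposition theorem.

The contour is borrowed from the classical proof that the diagonal of a rational function of two variables is algebraic (Pólya [P], Furstenberg [F]).

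Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives two further applications of Lemma 2. One recovers the exact statement of [EV] about the self-product of a family. The other lowers the degree in (2) from 4 to 3.

## 2. One form and one integral

Let $E$ be any flat connection on a smooth connected surface $T$. Let $S\to T$ be the blow-up of $p$, and let $q\in F$ be a closed point. Choose local parameters $x,t$ at $p$ such that $q$ is the tangent direction of $t=0$. Then $x$ and $y=t/x$ are local parameters at $q$.

The stalk $\mathcal H^2(E)_q$ consists of the algebraic $E$-valued 2-forms regular at $q$, modulo the forms $\nabla\alpha$ with $\alpha$ regular at $q$. The group $H^2_{DR}(\eta,E)$ is the same quotient for rational forms.

Let $s$ be an algebraic section of $E$ near $p$. Since $dt\wedge dx/x=dy\wedge dx$, we have

$$\omega:=\nabla\Big(s\,\frac{dx}{x}\Big)=\big(\nabla_{\partial/\partial t}\,s\big)\;dy\wedge dx .$$

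The right side shows that $\omega$ is regular at $q$. The left side shows that it is exact at $\eta$. So **$[\omega]$ lies in the kernel of (1)**, and it remains to see when $[\omega]\neq0$.

Let $k=\mathbb C$. A *test curve* is the normalization $\nu:C\to T$ of an irreducible closed algebraic curve through $p$ on which $t$ is not constant. Let $W\subset E_p$ be the span of all values $u(c)$, where $C$ is a test curve, $\nu(c)=p$, and $u$ is a single-valued flat holomorphic section of $\nu^*E$ on $C$.

**Lemma 2.** *If $[\omega]=0$ in $\mathcal H^2(E)_q$, then $s(p)\in W$.*

*Proof.* Suppose $\omega=\nabla\alpha$ with $\alpha$ regular at $q$. Since $S$ and $T$ have the same function field,

$$\beta=s\,\frac{dx}{x}-\alpha$$

is a closed rational $E$-valued 1-form on $T$. In a local flat holomorphic frame it is a vector of ordinary closed forms, so we can integrate it.

Let $Z\subset T$ be the reduced polar curve of $\beta$. For a smooth point $z\in Z$, put $r(z)=\frac1{2\pi i}\oint\beta\in E_z$, integrating over a small positive loop around $Z$ at $z$. By Stokes' theorem, $r$ is locally constant in flat frames. It therefore extends to a flat section on the normalization of $Z$.

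Fix a flat frame near $p$, and take $\varepsilon>0$ small. Then $Z$ meets the bidisc $|x|,|t|\le\varepsilon$ around $p$ only in its local branches at $p$. Also $s$ and $\alpha$ are holomorphic on the bidisc $|x|,|y|\le\varepsilon$ around $q$. For $|\tau|<\varepsilon^2$, the circle

$$\gamma_\tau=\{|x|=\varepsilon,\ t=\tau\}$$

lies in the second bidisc, so $\beta$ is holomorphic along it. Stokes' theorem, followed by Cauchy's formula on the disc $y=0$, gives

$$\frac1{2\pi i}\int_{\gamma_\tau}\beta=\frac1{2\pi i}\int_{\gamma_0}\Big(s\,\frac{dx}{x}-\alpha\Big)=s(p).$$

But $\gamma_\tau$ bounds the disc $\{|x|\le\varepsilon,\ t=\tau\}$ in $T$. For general $\tau$, this disc meets $Z$ transversally in finitely many smooth points $z_j$, on components where $t$ is not constant. The residue theorem gives $s(p)=\sum_j r(z_j)$ in our frame. In this frame $r$ is constant on each local branch at $p$, so each $r(z_j)$ lies in $W$. $\square$

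*Remark.* Near $q$, the form $s\,dx/x$ has a logarithmic pole along $F$ with residue $s(p)$. So $[\omega]$ is, up to sign, the germ of the global Gysin class $i_F(s(p))$ considered in [EV]. If this class has non-zero germ at every closed point of $F$, it also has non-zero germ at the generic point of $F$.

## 3. Proof of Theorem 1

Choose any $s$ with $s(p)\ne0$.

**Step 1: reduction to $k=\mathbb C$.** We shall show that two algebraic objects do not exist: a primitive of $\omega$ regular at $q$, and (in Step 3) a certain non-zero flat section. Such an object, together with all the data, would be defined over an algebraically closed subfield of $k$ of finite transcendence degree. That field embeds into $\mathbb C$ over $\overline{\mathbb Q}$, and the hypotheses are preserved. So we may assume $k=\mathbb C$.

**Step 2: the map (1).** We show that $E$ has no non-zero flat section on any test curve $\nu:C\to T$. Then $W=0$, and $[\omega]\ne0$ by Lemma 2.

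(H) One of $z_1,z_2$ is non-constant on $C$. So at some point of the smooth completion of $C$, their orders $(m_1,m_2)$ are not both zero. The monodromy around this point is $\exp(-2\pi i(m_1a_1+m_2a_2))\neq1$.

(U) The monodromy character of $L_i$ has infinite order, because $L_i$ is non-torsion. The image of $\mathrm{Jac}(C)\to T$ is a non-zero abelian subvariety. As $B_1$ and $B_2$ are not isogenous, it is one of the two factors or all of $T$. So the image of $H_1(C,\mathbb Z)$ contains a subgroup of finite index in some $H_1(B_i,\mathbb Z)$. The monodromy is non-trivial on that subgroup.

(G) Let $V=H^1_{DR}(Y/B)$ for a big family of genus $g$. Then

$$\text{the pullback of } V \text{ by a non-constant map } C\to B \text{ is irreducible, of rank } 2g\ge2. \tag{$*$}$$

Indeed, the image of $\pi_1(C)$ has finite index in $\pi_1(B)$, so its monodromy group has finite index in $\mathrm{Sp}_{2g}(\mathbb Z)$. For each integral vector $e$, that group contains a map $v\mapsto v+m\langle v,e\rangle e$ with $m>0$. An invariant subspace containing $v\ne0$ thus contains all integral $e$ with $\langle v,e\rangle\ne0$, and these span.

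Write $\nu=(\nu_1,\nu_2)$. A flat section of $\nu^*E$ is a morphism of local systems $\nu_1^*V_1^\vee\to\nu_2^*V_2$. By $(*)$, each side is either trivial or irreducible of rank $2g_i$, and they are not both trivial. The numbers $1,\,2g_1,\,2g_2$ are distinct, so the morphism is zero by Schur's lemma.

**Step 3: the map (2).** Put $R^j=H^j_{DR}(X/S)$, with its Gauss–Manin connection. For a non-empty affine open $U\subset S$ there is the Leray spectral sequence ([KO], [K, §3])

$$E_2^{a,b}=H^a_{DR}(U,R^b)\ \Longrightarrow\ H^{a+b}_{DR}(f^{-1}U).$$

Since $U$ is an affine surface, only $a=0,1,2$ occur. This gives exact sequences, natural in $U$,

$$H^0_{DR}(U,R^{j+1})\xrightarrow{\ d_2\ }H^2_{DR}(U,R^j)\longrightarrow H^{j+2}_{DR}(f^{-1}U). \tag{3}$$

In case (G), the Künneth formula shows that $E$ is a direct summand of $R^2$, and that $R^3$ is the sum of the pullbacks of $V_1$ and $V_2$. Apply $(*)$ to a curve in $U$ dominating both $B_i$. It shows that $R^3$ has no non-zero flat section on $U$.

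So (3) with $j=2$ gives an injection $\mathcal H^2(E)_q\hookrightarrow\mathcal H^4(f)_q$, compatible with restriction to $\eta$. The image of $[\omega]$ is a non-zero element of the kernel of (2).

**Step 4: a projective base.** We use the same standard complete curves in moduli space as [EV].

> For each $g\ge4$, a general complete-intersection curve in the Satake compactification of the moduli space of genus $g$ curves with level 3 structure gives a smooth family of curves over a smooth projective curve. Its monodromy group has finite index in $\mathrm{Sp}_{2g}(\mathbb Z)$.

See [X, §2]. The curve misses the boundary, which has codimension at least 2, and the monodromy is given by the Lefschetz hyperplane theorem for $\pi_1$. Generality is a Zariski open condition, so the hyperplanes can be taken over $\overline{\mathbb Q}$. These families are then big. Taking $g_1=4$ and $g_2=5$ makes $T$, and hence $S$, projective. $\square$

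## 4. Two further applications of the lemma

### The self-product of a family

The following is Claim 1.2 of [EV], with its consequence for (2). Its statement involves ampleness and the Hodge filtration $\mathrm{Fil}^\bullet$, and we use ampleness as they do. Lemma 2 makes mixed Hodge theory unnecessary here too.

**Proposition 3.** *Let $\varphi:Y\to B$ be a semistable family of curves over a smooth projective curve, with $A=\varphi_*\omega_{Y/B}$ ample. Let $Y_0\to B_0$ be the family of its smooth fibres. Put $T=B_0\times B_0$ and $E=H^2_{DR}(Y_0\times Y_0/T)$, and let $f$ be the pullback of $Y_0\times Y_0$ to the blow-up $S$ of any point $p$. If $s(p)\notin\mathrm{Fil}^1E_p$, then $[\omega]$ is non-zero in $\mathcal H^2(E)_q$ and in $\mathcal H^4(f)_q$, for every $q\in F$.*

*Proof.* As in Step 1, assume $k=\mathbb C$. We show that $W\subset\mathrm{Fil}^1E_p$.

Let $u$ be a flat section on a test curve $C$. Let $\nu_1,\nu_2:\overline C\to B$ be the two projections from its smooth completion. For local sections $\theta_i$ of $\nu_i^*A$, consider the fibre integral $\int u\wedge\theta_1\wedge\theta_2$. It is single-valued and holomorphic away from $\overline C\setminus C$. Locally it is a constant linear combination of products of a period of $\theta_1$ and a period of $\theta_2$.

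These periods grow at most logarithmically on sectors at a singular fibre, since near a node $zw=\lambda$ a section of $A$ is a bounded function times $dz/z$. So the singularities are removable, and the pairing defines a map $\nu_1^*A\to\nu_2^*A^\vee$ on $\overline C$.

Each $\nu_i^*A$ is ample or trivial, and at least one is ample. A non-zero image would have degree $\ge0$ as a quotient of the source, and degree $\le0$ as a subsheaf of the target, with one inequality strict. So the map is zero. Thus $u$ annihilates $H^{2,0}$ in each fibre, which means that it lies in $\mathrm{Fil}^1$. Lemma 2 now gives $[\omega]\neq0$.

In the same way, a flat section of $H^1_{DR}(Y_0/B_0)$ along a curve dominating $B$ defines a map from an ample bundle to $\mathcal O$, which must vanish. So the section has type $(1,0)$. The same holds for its complex conjugate, so it is zero. Hence $H^0_{DR}(U,R^3)=0$, and (3) finishes the proof. $\square$

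### Connections from a curve, and degree 3

For failure at a single point, one family is enough. Let $B$ be a smooth connected curve, $T=B\times\mathbb P^1$ and $p=(b,0)$. Take for $t$ a local parameter of $B$ at $b$, and for $x$ the coordinate on $\mathbb P^1$. This determines $q\in F$.

**Proposition 4.**

*(a) Let $k=\mathbb C$, and let $E$ be the pullback of any connection on $B$ with infinite monodromy. Then (1) is not injective at $q$.*

*(b) For any $k$, let $f:X\to S$ be the pullback of a big family $Y\to B$. Then (2) with $n=3$ is not injective at $q$.*

*Proof.* Every test curve dominates $B$, because $t$ is not constant on it.

(a) It follows that every vector of $W$ has finite orbit under $\pi_1(B,b)$. The monodromy is infinite, so $W\ne E_p$. Choose $s(p)\notin W$ and apply Lemma 2.

(b) By $(*)$ we have $W=0$ over $\mathbb C$. By Step 1 and Lemma 2, $[\omega]\ne0$ in $\mathcal H^2(R^1)_q$ whenever $s(p)\ne0$. In (3) with $j=1$, the line $H^0_{DR}(U,R^2)$ is spanned by the Chern class of a relatively ample line bundle. This class comes from $H^2_{DR}(f^{-1}U)$, so $d_2=0$. $\square$

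For example, (2) fails to be injective in degree 3 at the origin of the $(x,y)$-plane for the family of elliptic curves

$$w^2=z(z-1)(z-2-xy).$$

By the Künneth formula, its product with a fixed elliptic curve fails in degree 4.
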